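# Leakage-Free Holonomic Gates for an Atom-Orbital Qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $s$ and $d$ bands of an optical lattice form a qubit that can be rotated by modulating the lattice depth. The modulation also couples the qubit to infinitely many higher bands, and existing pulse designs only reduce the resulting leakage. Here we prove that it can be removed completely. In the untruncated single-particle model, every single-qubit gate is realized with unit fidelity by a smooth modulation of finite duration, under any amplitude limit. For weak modulation, this asymptotically takes no longer than an ideal two-level Rabi rotation. Longer pulses make the gates exactly holonomic and cancel static errors, to any chosen order in the lattice depth and to first order in the modulation amplitude. The proof rests on a convergent iteration that tolerates factorially small interband couplings.

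---

Atomic orbitals in optical lattices can store quantum information in states that share the symmetries of electron orbitals. Shui *et al.* [1] built a qubit from the $s$ and $d$ bands of a condensate and drove nonadiabatic holonomic gates by modulating the lattice depth. They identified leakage to higher bands as the central difficulty. Minimizing it numerically gave simulated fidelities above 98% and a measured average of 98.36(10)%. For a related momentum-state qubit, robust optimal control has since given design fidelities of 99.5–99.6% [2]. Analytical methods cancel leakage on selected transitions or to a finite perturbative order [3,4].

Mathematical control theory has not settled whether this error can be zero. General results for infinite ladders give approximate control, or exact control of finitely many components [5]. The finite-time exact-controllability theorems we know of require the coupling to level $n$ to be bounded below by an inverse power of $n$ [6–8]. In a sinusoidal lattice the couplings decay faster than every power. A recent exact result on the circle adds nonsmooth control potentials to avoid this decay [9].

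In this Letter, we construct exact gates using only the depth modulation of Ref. [1]. All bands are kept, and no rotating-wave approximation is made. To our knowledge, this is the first exact gate construction in finite time for an infinite ladder with such rapidly decaying couplings. The work is theoretical, and complete proofs are given in the Supplementary Material.

*Multi-orbital model.—* We set $\hbar$, the recoil energy $E_r$ and the laser wave number to one. After a scalar term is dropped, a lattice of depth $V_0$ with relative modulation $u(t)$ has the Hamiltonian

$$H(t)=-\partial_x^2+\big[1+\delta+(1+\epsilon)u(t)\big]W,\qquad W=-\tfrac12V_0\cos2x. \tag{1}$$

Here $\delta$ is a static depth error and $\epsilon$ is the modulation-amplitude error tested in Ref. [1]. A drift of the total laser power has $\delta=\epsilon$.

At zero quasi-momentum, parity confines the dynamics to even $\pi$-periodic functions. We number the Bloch states $s,d,g,\dots$ as $n=0,1,2,\dots$, with energies $E_n$. Write $\omega_{nj}=E_n-E_j$ and $\Delta=\omega_{10}$. Let $P$ project on the qubit states $n=0,1$, and let $Q=1-P$. For $\delta\ne0$, all matrices refer to the Bloch basis at the actual depth.

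A pulse with propagator $U(T)$ implements a target $G\in SU(2)$ with fidelity $F=|{\rm tr}(G^\dagger PUP)|/2$. Let $\theta\in[0,\pi]$ be the *tilt* of $G$, the angle between the Bloch $z$ axis and its image. In the ideal two-level model, a resonant drive of amplitude $A$ produces this tilt in time $\theta/\lambda$, where $\lambda=A|W_{10}|$.

If a pulse returns the qubit subspace to itself, the two eigenstates $\psi_\pm$ of its gate evolve cyclically. We call the pulse a *geometric loop* if their dynamical phases $-\int\langle\psi_\pm(t)|H(t)|\psi_\pm(t)\rangle dt$ are equal at $\delta=\epsilon=0$. Up to a global phase, the gate then consists of Aharonov–Anandan phases [10]. This is the criterion of Ref. [1], imposed here on the full Hamiltonian. As there, a sequence of such loops is called *holonomic*.

*Exact holonomic gate construction.—* Our main result is the following.

**Theorem.** *Let $0<V_0\le5$, $0<A\le1$ and $G\in SU(2)$. There is a real $C^\infty$ pulse $u$, supported in a finite interval $[0,T]$ and obeying $|u|\le A$, such that at $\delta=\epsilon=0$*

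$$U(T)P=e^{i\gamma}GP \tag{2}$$

*for some real $\gamma$. The pulse can be chosen to have any one of these further properties.*

*(a) $T\le\theta/\lambda+o(1/A)$ as $A\to0$.*

*(b) It is holonomic, and $T=O(1/A)$.*

*(c) It is holonomic, and for a prescribed integer $r\ge1$,*

$$1-F=O(\delta^{2r+2}+\epsilon^4). \tag{3}$$

*In (b) and (c), two loops suffice. One suffices for gates of finite order, including $X$, $Y$, $Z$, Hadamard and $\pi/8$.*

The range includes the experimental depth $V_0=5E_r$. The construction has three stages.

First, we convolve a resonant burst with a probability measure $\mu$ whose Fourier transform is

$$\hat\mu(\omega)=\prod_{n\ge2}\ \prod_{j=0,1}\left(\frac{1+e^{i\pi\omega/\omega_{nj}}}{2}\right)^{r+1}, \tag{4}$$

with $r=0$ if robustness is not required. This is input shaping [11], applied to all leakage transitions at once. It removes all first-order leakage. The added time $\ell=(r+1)\sum\pi/\omega_{nj}$ is finite because $\omega_{nj}\sim4n^2$.

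Second, we attach ever shorter correction pulses to the ends of the burst. Each round cancels the remaining leakage, to linear order, in the bands $n\le N$. The weak couplings make this expensive: the correction exceeds the error by a factor $e^{O(N\log N)}$. However, our pulses are smooth enough that the leakage above band $N$ is suppressed by $e^{-cN^{4/3}}$. The suppression outweighs the cost. A small initial leakage amplitude $\eta$ falls to $\eta^{(3/2)^k}$ after $k$ rounds, and all the corrections fit into a finite time.

Third, we concatenate the resulting leakage-free pulses with periods of free evolution. Only $2\times2$ matrices now matter. Identities for rotations then fix the gate, cancel its static errors and equalize the dynamical phases.

Several ingredients come from earlier work. Corrections on shrinking intervals are used to control parabolic equations [12], where dissipation suppresses the high modes. Here smoothness in time takes that role, in an iteration of Nash–Moser type. Each correction is a multi-derivative pulse as in Ref. [3]. The third stage adapts the XY-8 cycle, dynamically corrected gates and commutator-based composite pulses [13,14].

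*Gate fidelities and durations.—* Equation (2) gives $F=1$ and zero final population in every higher band, in the model whose numerical optimization gave fidelities above 98% in Ref. [1]. Equation (3) includes the leakage caused by the errors themselves. An uncompensated gate has an infidelity quadratic in $\delta$ and $\epsilon$.

The scaling $T=O(1/A)$ is optimal when $\theta>0$. In the interaction picture, a state moves with Fubini–Study speed at most $A\|W\|=AV_0/2$. The state $|0\rangle$ must cover a distance $\theta/2$, so $T\ge\theta/(AV_0)$.

*Discussion.—* Higher bands place no ceiling on the fidelity of an atom-orbital qubit, and removing leakage is compatible with exact holonomy. This is consistent with the Ball–Marsden–Slemrod obstruction [15], which says that the reachable set has empty interior but does not exclude particular targets.

The result has limits. Like the simulations of Ref. [1], Eq. (1) omits interactions, the trap, quasi-momentum spread and decoherence. Our constants are not optimized, and convergence is guaranteed only for very weak modulation. A larger amplitude limit is simply left unused. The exact pulses have rapidly decaying but unbounded spectra, and we give no bound on $T$ in (c). We therefore do not claim a higher laboratory fidelity within the measured 2.1 ms dephasing time. How well a few rounds of the iteration perform at experimental amplitudes remains to be tested.

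---

# Supplementary Material

Throughout, $j\in\{0,1\}$ and $\hat u(\omega)=\int u(t)e^{i\omega t}dt$. Fix a function $\chi\ge0$ supported in $[0,1]$, with

$$\int\chi=1,\qquad \sup|\chi^{(m)}|\le C^{m+1}(m!)^{5/4}.$$

A standard example is proportional to $\exp(-[t(1-t)]^{-4})$. Convolving a narrow copy of it with a box makes $\max\chi$ as close to 1 as desired. Constants $C$ may depend on $V_0$, $r$ and $\chi$. They never depend on a band index or on the time scale $L$ introduced below.

## S-1. Band structure and orbital couplings

Put $q=V_0/4\le5/4$.

**Lemma 1.** *For $n\ge2$:*

*(i) Consecutive terms of $0<\Delta<\omega_{21}<\omega_{20}<\omega_{31}<\omega_{30}<\cdots$ differ by at least 1, and $2n^2\le\omega_{nj}\le6n^2$.*

*(ii) $W_{00}+q^2/5\le W_{nn}\le W_{11}-q^2/5$.*

*(iii) $W_{10}\neq0$ and $|W_{nj}|\ge e^{-Cn\log n}$.*

*Proof.* (i) The min–max principle gives $|E_n-4n^2|\le2q\le5/2$ for all $n\ge0$. The trial space spanned by $1$ and $\cos2x$ has Ritz values $2\pm\sqrt{4+2q^2}$. Hence $E_0\le-0.42q^2$ and $E_1\le4.7$. It follows that $1.5\le\Delta\le7.2$, that $\omega_{21}\ge8.8$, and that $E_{n+1}-E_n\ge15$ for $n\ge2$. These bounds give (i).

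(ii) Write the eigenfunction as $\phi_n=\sum_{m\in\mathbb Z}b_me^{2imx}$, with real $b_m=b_{-m}$ and $\sum b_m^2=1$. Then

$$(4m^2-E_n)b_m=q(b_{m-1}+b_{m+1}),\qquad W_{nn}=-4q\sum_{m\ge0}b_mb_{m+1}.$$

For $m>n\ge0$ we have $4m^2-E_n>2q$. The continued fraction for the decaying solution therefore gives

$$0<b_m/b_{m-1}\le q/(4m^2-E_n-q).$$

This ratio is at most $q/10$ for $n=1$, and at most $q/16$ for $n\ge2$. Choose $b_n>0$.

For $n\ge2$ and $0\le m<n$, put $t_m=-b_m/b_{m+1}$. Then $t_0=2q/E_n$ and $t_m=q/(E_n-4m^2-qt_{m-1})$. Since $E_n\ge13.5$ and $E_n-4m^2\ge9.5$, induction gives

$$q/E_n\le t_m\le q/6.75<1/5. \tag{S1}$$

Using $\sum_{m\ge1}b_m^2\le1/2$, we obtain $-q^2/8\le W_{nn}\le0.3q^2$.

For $n=0$, positivity of the kinetic energy gives $W_{00}\le E_0\le-0.42q^2$.

For $n=1$, we have $b_0/b_1=-2q/E_1\le-0.42q$. The $m=1$ equation then forces $E_1>4$, so $|b_0|\le5b_1/8$. Normalization gives $b_1^2\ge(25/64+128/63)^{-1}>0.41$. Thus $W_{11}\ge4q^2b_1^2(0.42-0.102)>q^2/2$. This proves (ii).

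(iii) We have $W_{10}=-\sum4m^2b_m^{(0)}b_m^{(1)}<0$, where superscripts label the eigenfunction.

For $n\ge2$, we use the classical Mathieu kernel [16] and a differentiation device known for prolate functions [17]. Put $z=\cos x$ and $z'=\cos x'$. Applying $-\partial_x^2+W$ to $\cosh(2\sqrt q\,zz')$ gives

$$[2q-4q(z^2+z'^2-z^2z'^2)]\cosh(2\sqrt q\,zz')+2\sqrt q\,zz'\sinh(2\sqrt q\,zz').$$

This is symmetric in $x$ and $x'$, so the kernel commutes with the static Hamiltonian. Because the spectrum is simple,

$$\zeta_n\phi_n(x)=\frac1\pi\int_0^\pi\cosh(2\sqrt q\,zz')\,\phi_n(x')\,dx',\qquad|\zeta_n|\le\cosh(2\sqrt q). \tag{S2}$$

Differentiate twice in $z$, take the inner product with $\phi_j$, and use $W=2q-4qz^2$. The result is

$$\zeta_jW_{jn}=-\zeta_n\langle\phi_j,\partial_z^2\phi_n\rangle. \tag{S3}$$

The ratio bounds give $\sum|b_m^{(n)}|\le3b_n^{(n)}$, so $b_n^{(n)}\ge1/3$. At $z=0$, Eq. (S2) reads $\zeta_n\phi_n(\pi/2)=b_0^{(n)}$. With (S1), this yields $|\zeta_n|\ge(q/E_n)^n/3$.

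The Chebyshev identity $\partial_z^2\cos2mx=4m\sum_{|l|<m}(m^2-l^2)e^{2ilx}$ gives

$$\langle\phi_j,\partial_z^2\phi_n\rangle=8\sum_{m\ge1}b_m^{(n)}g_j(m),\qquad g_j(m)=m\sum_{|l|<m}(m^2-l^2)b_l^{(j)}.$$

Here $g_j(m)>0$ for $m\ge2$, and $|g_j(m)|$ increases for $m\ge1$. For $j=0$ this holds because all coefficients are positive. For $j=1$ only $b_0^{(1)}$ is negative, and the claim follows from $|b_0^{(1)}|\le5b_1^{(1)}/8$.

The terms with $m\ge n$ are therefore positive. By (S1), those with $m<n$ total at most a quarter of the $m=n$ term in magnitude. The inner product is thus at least $2g_j(2)>0$, and (S3) proves (iii). ∎

## S-2. Multi-orbital propagator estimates

The perturbation $\delta W$ is bounded, and the gap around $E_n$ grows linearly in $n$. Analytic perturbation theory [18] therefore applies on one complex disc in $\delta$ for all $n$. The eigenvalues change by $O(\delta)$ and the eigenvectors by $O(\delta/(n+1))$. The change of basis is thus the identity plus a small analytic Hilbert–Schmidt operator, and it is unitary for real $\delta$. In the Bloch basis,

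$$H=E+Z(\delta)+(1+\epsilon)u(t)B(\delta).$$

Here $E={\rm diag}(E_n)$, and $B$ is bounded and analytic with $B(0)=W$. The operator $Z$ is diagonal and analytic, with $\|Z\|\le C|\delta|$ and $Z_{nn}'(0)=W_{nn}$.

Let $L$ be large, let all pulses be supported in $|t|\le5L$, and put $\xi=L\delta$. We treat two settings together.

- In the *plain* setting, $r=0$ and $\xi=\epsilon=0$.
- In the *robust* setting, $r\ge1$ and quantities are Taylor polynomials, or *jets*, modulo $\xi^{r+1}$ and $\epsilon^2$. The norm of a jet is the sum of the norms of its coefficients.

Let $S[u]$ be the interaction-picture propagator across the whole pulse, and let $S^{(p)}[u]$ be its $p$th Dyson term. In particular,

$$S^{(1)}[u]_{nj}=-i(1+\epsilon)B_{nj}(\delta)\,\hat u(\omega_{nj}(\delta)). \tag{S4}$$

With $w_m(\rho)=(\rho^m/m!)^{3/2}$ and ${\rm ad}\,X=[E,X]$, define the Gevrey norms

$$|u|_\rho=\sum_{m\ge0}w_m(\rho)\|u^{(m)}\|_{L^1},\qquad\|X\|_\rho=\sum_{m\ge0}w_m(\rho)\|{\rm ad}^mX\|.$$

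Since $\binom{m+k}{m}w_{m+k}\le w_mw_k$, the Leibniz rule makes $\|\cdot\|_\rho$ submultiplicative. Also $\sup|u|\le\|u'\|_{L^1}\le C|u|_{1/2}$.

**Lemma 2.**

*(i) For $\rho\le L^{2/3}$ and $p\ge1$, $\ \|S^{(p)}[u]\|_\rho\le(C|u|_\rho)^p/p!$.*

*(ii) If $X=XP$ has nonzero rows only for $n>N\ge2$, and $0<\rho'<\rho$, then*

$$\|X\|_{\rho'}\le6\exp\!\big[-\tfrac34(\rho-\rho')N^{4/3}\big]\|X\|_\rho.$$

*(iii) For every $p\ge1$, $\ \|X-{\rm diag}X\|_1\le C_pL^{-p}\|X\|_{L^{2/3}}$.*

*Proof.* (i) The interaction Hamiltonian is $e^{iEt}M(t)e^{-iEt}$, with $M=(1+\epsilon)u\,e^{iZt}Be^{-iZt}$. Conjugating a Dyson term by $e^{iEs}$ replaces $M(t)$ by $M(t-s)$. Differentiating in $s$ and applying the Leibniz rule gives

$$\|S^{(p)}\|_\rho\le\frac1{p!}\Big(\int\sum_mw_m(\rho)\|M^{(m)}(t)\|\,dt\Big)^p.$$

For complex $|\xi|,|\epsilon|\le1$ and $|t|\le5L$, the $k$th derivative of $e^{iZt}Be^{-iZt}$ has norm at most $C(C/L)^k$. The integral is therefore at most $C|u|_\rho$. Cauchy's estimates transfer the bound to jets.

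(ii) The binomial theorem gives

$$w_{m+p}(\rho)\ge w_m(\rho')\,w_p(\rho-\rho'). \tag{S5}$$

Treating the two columns separately, $\|{\rm ad}^mX\|\le2N^{-2p}\|{\rm ad}^{m+p}X\|$. Hence $\|X\|_{\rho'}\le2(p!/y^p)^{3/2}\|X\|_\rho$ for every $p\ge0$, where $y=(\rho-\rho')N^{4/3}$. Now use $e^{y/2}\le2\max_p(y^p/p!)$.

(iii) Take a Schwartz function $h$ with $\hat h(0)=1$ and $\hat h$ supported in $(-1,1)$. All level spacings are at least 1, so ${\rm diag}X=\int h(s)e^{iEs}Xe^{-iEs}ds$. This gives

$$\|X-{\rm diag}X\|\le\|{\rm ad}X\|\int|sh(s)|\,ds.$$

Iterating, $\|{\rm ad}^m(X-{\rm diag}X)\|\le C^p\|{\rm ad}^{m+p}X\|$. Apply (S5) with $\rho'=1$ and $\rho=L^{2/3}$. ∎

## S-3. Correction pulse design

**Lemma 3.** *Let $\rho\le1$ and $N\ge2$, and let $I\subset[-5L,5L]$ be an interval of length $\tau\le1$. For each $\epsilon$-independent jet $X=QXP$, there is a real pulse $v$ supported in $I$ such that*

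$$S^{(1)}[v]_{nj}=(1+\epsilon)X_{nj}\quad(2\le n\le N),$$

$$|v|_\rho\le L^{2r}\exp\!\big[CN\log(N/\tau)+C\tau^{-4}\big]\|X\|_\rho.$$

*Proof.* Put $\Omega(\omega)=\sum_mw_m(\rho)\omega^m$. Then $|X_{nj}|\le\|X\|_\rho/\Omega(\omega_{nj})$.

Lemma 1 gives $|B_{nj}(0)|\ge e^{-CN\log N}$ and $|\omega_{nj}'(0)|\ge q^2/5$. The nonconstant Taylor coefficients of both functions, up to order $r$, are uniformly bounded. By (S4), the required identity therefore amounts to prescribing the first $r+1$ Taylor coefficients of $\hat v$ at $\omega_{nj}$. These have size at most $L^re^{CN\log N}\|X\|_\rho/\Omega(\omega_{nj})$.

Call the numbers $\pm\omega_{nj}$ with $2\le n\le N$ the nodes. They are at least 1 apart. Let $\chi_I$ be $\chi$ rescaled to $I$ with unit integral. For each positive node $\omega$, set

$$v_\omega(t)=e^{-i\omega t}p_\omega(i\partial_t)\chi_I(t),\qquad p_\omega(y)=h_\omega(y)\prod_{\text{nodes }\omega'\ne\omega}\Big(1-\frac y{\omega'-\omega}\Big)^{r+1}.$$

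Then $\hat v_\omega(\omega+y)=p_\omega(y)\hat\chi_I(y)$ vanishes to order $r+1$ at all other nodes.

The product and $\hat\chi_I$ both equal 1 at $y=0$. The absolute coefficients of the product sum to at most $e^{CN}$, and $|\hat\chi_I^{(k)}(0)|\le(5L)^k$. A unique polynomial $h_\omega$ of degree at most $r$ therefore matches the prescribed data. The resulting $p_\omega$ has degree at most $CN$, and its absolute coefficients sum to at most $L^{2r}e^{CN\log N}\|X\|_\rho/\Omega(\omega)$.

The real pulse $v=2\,{\rm Re}\sum_\omega v_\omega$ has the prescribed data, since each $\hat v_\omega$ vanishes to order $r+1$ at the negative nodes.

Multiplication by $e^{-i\omega t}$ increases $|\cdot|_\rho$ by at most the factor $\Omega(\omega)$, which cancels the denominator above. Finally, for $k\le CN$,

$$|\chi_I^{(k)}|_\rho\le C(C/\tau)^k(k!)^{5/4}\sum_m\frac{(C/\tau)^m}{(m!)^{1/4}}\le e^{CN\log(N/\tau)+C\tau^{-4}}.$$

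Here we used $(m+k)!\le2^{m+k}m!\,k!$ and $\sum_my^m/(m!)^{1/4}\le2e^{4y^4}$. ∎

## S-4. Exact orbital leakage elimination

For $\epsilon$-independent jets $X=QXP$ and $Y=QYP$, define

$$\mathcal L_S(X,Y)=(1+\epsilon)\big(X\,PSP+QSQ\,Y\big).$$

This is the leading change in leakage when a correction $X$ follows a pulse and a correction $Y$ precedes it. The norm of a pair is the sum of the two norms.

**Lemma 4.** *Let $D$ be a diagonal jet with $\|D\|_1\le K$. Suppose $\mathcal L_D$ has a linear right inverse bounded by $K$ in every norm with $1/2\le\rho\le1$. There is $\eta_0>0$, depending on $K$ but not on $L$, with the following property.*

*Let $u$ be supported in $[0,T_0]\subset[0,4L]$, and assume*

$$\|S[u]-D\|_1\le\frac1{8K},\qquad\|QS[u]P\|_1\le\eta\le\min(\eta_0,L^{-32r}).$$

*Then there is a real $v$, supported in $[-\frac12,0]\cup[T_0,T_0+\frac12]$, such that $|v|_{1/2}\le2\eta^{7/8}$ and $QS[u+v]P=0$ as a jet.*

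*Proof.* Set $\rho_0=1$ and

$$s_k=(3/2)^k\log(1/\eta),\quad\tau_k=s_k^{-1/8},\quad N_k=\lceil s_k^{7/8}\rceil,\quad\rho_{k+1}=\rho_k-\tau_k.$$

For small $\eta_0$ we have $\sum\tau_k\le1/2$. In this proof, constants may depend on $K$. Starting from $S_0=S[u]$, we construct propagators $S_k$ whose leakage $\Lambda_k=QS_kP$ satisfies

$$\|\Lambda_k\|_{\rho_k}\le e^{-s_k},\qquad\|S_k-D\|_{\rho_k}\le\frac1{4K}. \tag{S6}$$

Assume (S6). Then $\|\mathcal L_{S_k}-\mathcal L_D\|\le1/(2K)$. A Neumann series solves $\mathcal L_{S_k}(X,Y)=-\Lambda_k$ with $\|X\|_{\rho_k}+\|Y\|_{\rho_k}\le2Ke^{-s_k}$.

Apply Lemma 3 with cutoff $N_k$. Realize $X$ by a pulse $v_k^+$ on the interval of length $\tau_k$ just after the current pulse. Realize $Y$ by $v_k^-$ on the interval of that length just before it. Since $L^{2r}\le e^{s_k/16}$, for small $\eta_0$ we get

$$|v_k^+|_{\rho_k}+|v_k^-|_{\rho_k}\le2K\exp\!\big[-\tfrac{15}{16}s_k+Cs_k^{7/8}\log s_k+Cs_k^{1/2}\big]\le e^{-7s_k/8}.$$

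The new propagator is $S_{k+1}=S[v_k^+]S_kS[v_k^-]$. Expand the outer factors using Lemma 2(i), and insert $1=P+Q$:

$$\Lambda_{k+1}=\Lambda_k+QS^{(1)}[v_k^+]P\,S_kP+QS_kQ\,S^{(1)}[v_k^-]P+O(e^{-7s_k/4}).$$

The remainder contains the terms at least quadratic in $v_k^\pm$, and the products of $v_k^\pm$ with $\Lambda_k$.

The differences $QS^{(1)}[v_k^+]P-(1+\epsilon)X$ and $QS^{(1)}[v_k^-]P-(1+\epsilon)Y$ have bounded $\rho_k$-norm. Their rows vanish for $n\le N_k$. Since $\tau_kN_k^{4/3}\ge s_k^{25/24}$, Lemma 2(ii) and the choice of $(X,Y)$ give

$$\|\Lambda_{k+1}\|_{\rho_{k+1}}\le Ce^{-\frac34s_k^{25/24}}+Ce^{-7s_k/4}\le e^{-s_{k+1}}.$$

Moreover, $\|S_{k+1}-S_0\|_{\rho_{k+1}}\le C\sum_ie^{-7s_i/8}\le2C\eta^{7/8}\le1/(8K)$. This closes the induction.

The series $v=\sum_k(v_k^++v_k^-)$ converges in $|\cdot|_{1/2}$. Hence $v$ is smooth, including at the two points where the intervals accumulate. By Lemma 2(i), $S_k\to S[u+v]$, and its leakage vanishes by (S6). ∎

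## S-5. Construction of arbitrary gates

Call a pulse *closed* if $QU(T)P=0$ as a jet. The propagators $U$ and $S$ differ by diagonal phase factors independent of $\epsilon$, so Lemma 4 produces closed pulses. The block $PUP$ of a closed pulse is unitary as a jet and defines a jet of Bloch rotations. Concatenation preserves closure and multiplies these rotations.

The measure $\mu$ of Eq. (4) is the distribution of a sum of independent delays, each equal to $0$ or $\pi/\omega_{nj}$ with probability $1/2$. It is supported in $[0,\ell]$. Lemma 1(i) shows that no factor vanishes at $\Delta$ and that the product converges absolutely, so $\hat\mu(\Delta)\ne0$. Define

$$f(t)=\frac1{L|\hat\mu(\Delta)|}\int\chi\Big(\frac{t-s}L\Big)\cos[\Delta(t-s)]\,d\mu(s).$$

By (4) and (S4), $QS^{(1)}[f]P=0$ as a jet. We also have

$$|f|_1\le C,\qquad L\sup|f|\le\max\chi+O(1/L),\qquad|\hat f(\Delta)|=\tfrac12+O(1/L).$$

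The middle bound follows on replacing $\chi((t-s)/L)$ by $\chi(t/L)+O(1/L)$.

**An elementary gate in the plain setting.** Take $D=1$, with right inverse $\Lambda\mapsto(\Lambda,0)$. The pulse $af$ has leakage $O(a^2)$. For small $a$, Lemma 4 closes it with a correction of size $O(a^{7/4})$. The closed pulse lasts at most $L+\ell+1$, and its tilt $\alpha$ satisfies

$$\sin(\alpha/2)=|S_{10}|=a|W_{10}||\hat f(\Delta)|+O(a^{7/4})>0. \tag{S7}$$

**All rotations.** Consider any closed pulse with tilt $0<\alpha<\pi/2$. A wait shorter than $2\pi/\Delta$ is closed and gives any rotation $R_z(\varphi)$. By the Euler decomposition, adding waits before and after the pulse gives every rotation of tilt $\alpha$.

The tilt of $R_y(\alpha)R_z(\varphi)R_y(\alpha)$ runs continuously from $2\alpha$ to $0$ as $\varphi$ runs from $0$ to $\pi$. Two copies thus give every rotation of tilt at most $2\alpha$. Any rotation of tilt $\theta$ therefore needs at most $\theta/\alpha+2$ copies. This proves Eq. (2).

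**Proof of (a).** Fix a small $\nu>0$. Choose $\max\chi\le1+\nu$, then take $L$ large, and put $a=LA/(1+2\nu)$. For small $A$, the closed pulse obeys $|u|\le A$. Equation (S7) gives $\alpha\ge\lambda L(1-\nu)/(1+2\nu)$.

Including waits, $T\le(\theta/\alpha+2)(L+C)$. With $L\ge C/\nu$, this gives $\limsup_{A\to0}\lambda T\le\theta[1+O(\nu)]$. Since $\nu$ is arbitrary, (a) follows. For fixed $\nu$ we also obtain $T\le C/A$, uniformly in $G$. ∎

## S-6. Robustness against static laser errors

**An elementary gate in the robust setting.** Let $u_0(t)=(\beta/L)\chi(t/L)$ and $D={\rm diag}\,S[u_0]$. Since $|u_0|_{L^{2/3}}=\beta|\chi|_1$, Lemma 2 gives $\|D\|_1\le C$ and $\|S[u_0]-D\|_1\le C_pL^{-p}$ for every $p$. At $\xi=0$,

$$D_{nn}=1-i\beta(1+\epsilon)W_{nn}+O(\beta^2), \tag{S8}$$

uniformly in $n$ and $L$.

Write $D=D^0+\epsilon D^1$. After division by $1+\epsilon$, each entry of the equation $\mathcal L_D(X,Y)=\Lambda$ is a $2\times2$ linear system for the $\xi$-jets $X_{nj}$ and $Y_{nj}$. At $\xi=0$, its determinant is

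$$D^0_{jj}D^1_{nn}-D^1_{jj}D^0_{nn}=-i\beta(W_{nn}-W_{jj})+O(\beta^2).$$

By Lemma 1(ii), a small fixed $\beta$ keeps this uniformly away from zero. Cramer's rule expresses the columns of $X$ and $Y$ through bounded diagonal operators acting on the columns of $\Lambda$. These operations commute with ${\rm ad}$. Thus $\mathcal L_D$ has an inverse bounded independently of $\rho$ and $L$.

Take $u(t)=u_0(t)+af(t-L)$, with $a=L^{-17r}$ and $p=34r$. Then $\|S[u]-D\|_1=O(a)$ and $\|QS[u]P\|_1=O(a^2)$. Lemma 4 applies for large $L$ and gives a closed pulse of amplitude $O(1/L)\le A$.

Equation (S7) still holds, because $|D_{00}|=1+O(a^2)$ at $\xi=\epsilon=0$. The tilt is therefore positive and $O(a)$. By Sec. S-5, closed pulses in the robust setting realize every rotation at $\delta=\epsilon=0$. It remains to cancel the errors inside the qubit subspace.

**Lemma 5.** *Let $\mathcal S$ be a semigroup of rigid motions $\mathbf x\mapsto R\mathbf x+\mathbf c$ in which every $R\in SO(3)$ occurs. Then $\mathcal S$ is a group. If it contains a translation by $\mathbf c\ne0$, it contains all translations.*

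*Moreover, fix one representative in $\mathcal S$ for each rotation. Any translation of length at most $2|\mathbf c|$ is a product of two copies of the given translation and a bounded number of representatives.*

*Proof.* Let the rotation parts of $g$ and $h$ be half-turns about perpendicular axes. Then $(gh)^2$ is a translation along the third axis, whose direction $h$ reverses. Hence $(hg)^2=h(gh)^2h^{-1}=(gh)^{-2}$, which is the XY-8 identity

$$ghgh\,hghg=1.$$

Any $g_0\in\mathcal S$ can be completed by a representative $g_1$ so that $g=g_0g_1$ has a half-turn as its rotation part. The identity then expresses $g_0^{-1}$ as a product of eleven factors, each equal to $g_0$ or a representative.

Conjugating the given translation by representatives gives all translations of length $|\mathbf c|$. Sums of two of these give all translations of length at most $2|\mathbf c|$. Repetition gives the rest. ∎

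**Cancellation within the qubit.** Order the monomials as $1,\epsilon,\delta,\epsilon\delta,\delta^2,\dots,\delta^r,\epsilon\delta^r$. We show by induction that closed pulses realize every rotation jet truncated after a monomial $m$. The case $m=1$ was proved above.

Assume the claim for the predecessor of $m$. Let $\mathbf J$ denote the rotation generators, with $[J_x,J_y]=J_z$. Consider closed pulses whose jet, truncated after $m$, is $(1+m\,\mathbf c\cdot\mathbf J)R$ with $R$ constant. The pairs $(R,\mathbf c)$ compose as rigid motions, and every $R$ occurs.

It suffices to find one nonzero translation. Lemma 5 then supplies all translations, and these correct any discrepancy at order $m$. There are three cases.

1. **$m=\epsilon$.** Add waits to the elementary gate so that its motion is $g=(R_y(\alpha),\mathbf c)$. Its interaction-picture propagator is $D+O(a)$. By (S8), $|\mathbf c|\le C$ and $|c_z|=\beta(W_{11}-W_{00})+O(\beta^2)+O(a)$. The product $R_z(\pi)\,g\,R_z(\pi)\,g$ is a translation with $z$ component $2c_z+O(a)$. This is nonzero for small fixed $\beta$ and large $L$.

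2. **$m=\delta$.** A wait of length $2\pi/\Delta$ is independent of $\epsilon$. It gives a nonzero translation because $\Delta'(0)=W_{11}-W_{00}\ne0$.

3. **$m=\delta m'$ with $m'\ne1$.** Choose pulses $g_\pm$ and $h_\pm$ matching $e^{\pm\delta J_x}$ and $e^{\pm m'J_y}$ through the predecessor of $m$. Then $g_+g_-$, $h_+h_-$ and $g_+h_+g_-h_-$ are translations, by $\mathbf c_1$, $\mathbf c_2$ and $\mathbf c_3$. Errors of order $m$ simply add, and the commutator contributes $mJ_z$. Hence $\mathbf c_3=\mathbf c_1+\mathbf c_2+\mathbf e_z$, so one of the three is nonzero.

In particular, every constant rotation jet is realized. For such a pulse, Taylor's theorem gives

$$U(T)P=e^{i\gamma(\delta,\epsilon)}GP+O(|\delta|^{r+1}+\epsilon^2).$$

Since $4(1-F)\le\|U(T)P-e^{i\gamma}GP\|_{\rm HS}^2$, Eq. (3) follows.

## S-7. Cancellation of dynamical phases

For a closed pulse at $\delta=\epsilon=0$, write

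$$\int_0^TPU^\dagger(t)H(t)U(t)P\,dt=d_0+\tfrac12\mathbf d\cdot\boldsymbol\sigma.$$

The integral is finite because a smooth bounded perturbation preserves the domain of $E$. Let the pulse produce a rotation $R$ about the unit axis $\mathbf n$. Its cyclic states have dynamical phases $-d_0\mp\mathbf d\cdot\mathbf n/2$. It is therefore a geometric loop exactly when $\mathbf d\cdot\mathbf n=0$.

Applying pulse 1 and then pulse 2 gives $\mathbf d=\mathbf d_1+R_1^{-1}\mathbf d_2$. The pairs $(R,\mathbf c)$ with $\mathbf c=R\mathbf d$ thus compose as rigid motions, and $\mathbf c\cdot\mathbf n=\mathbf d\cdot\mathbf n$.

For (b), use the semigroup of all closed pulses with $|u|\le A$ in the plain setting. For (c), use those in the robust setting whose rotation jet is constant. Every rotation occurs in both, so Lemma 5 applies.

Suppose $R$ has finite order $k\ge2$, and choose a pulse realizing it. If $\mathbf d\cdot\mathbf n=0$, this pulse is already a geometric loop. Otherwise, $k$ repetitions give the nonzero translation $k(\mathbf d\cdot\mathbf n)\mathbf n$. Lemma 5 then supplies a pulse with identity rotation and translation $-(\mathbf d\cdot\mathbf n)\mathbf n$. Appending it to the original pulse gives a single geometric loop with rotation $R$.

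The identity needs no pulse. Every other rotation is a product of two half-turns, so two loops always suffice.

In case (b), the construction uses a number of pulses bounded independently of $A$, each of duration $O(1/A)$. In case (c), every factor has a constant rotation jet, so Eq. (3) is preserved. This completes the proof of the Theorem. ∎
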